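\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{quest}[equation]{Question}
\newcommand{\chn}{\mathbf{CH}^n}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Finite quotients of complex hyperbolic hyperplane complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toledo asked whether $\pi_1(M\setminus S)$ is residually finite when $S$ is a compact totally geodesic complex hypersurface in a finite volume complex hyperbolic manifold $M$. We give two obstructions in every complex dimension $n\ge 2$. For a set of primes $\ell$ of positive density, we construct compact pairs $(M,S)$ such that every finite quotient of $\pi_1(M\setminus S)$ of order prime to $\ell$ factors through $\pi_1(M)$. We also construct pairs, with $M$ an infinite cyclic cover of a compact manifold, such that $\pi_1(M\setminus S)$ is finitely generated and not residually finite. The question in finite volume remains open.
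\end{abstract}
\maketitle

\section{Introduction}

Suppose that $M$ is a connected complete complex hyperbolic manifold of complex dimension $n\ge2$, and that $S\subset M$ is a compact connected totally geodesic complex hypersurface. A small loop $\mu$ around $S$ is called a \emph{meridian}. It normally generates the kernel of the surjection
\[
\pi_1(M\setminus S)\longrightarrow\pi_1(M).
\]
It has infinite order, because its lift to $\chn$ links a complex hyperplane once. Thus $\pi_1(M\setminus S)$ can be residually finite only if $\mu$ survives in some finite quotient, that is, only if $M$ has a finite cover whose branch locus is exactly $S$.

For $M$ of finite volume, Belegradek \cite{Bel} proved that $\pi_1(M\setminus S)$ is relatively hyperbolic and has many of the properties of a lattice. The main problem left open there, due to Toledo, is whether this group is residually finite. We show that there are obstructions already to the survival of the meridian.

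A compact arithmetic complex hyperbolic manifold is of \emph{simplest type} if it is defined by a Hermitian form over a CM field. These are the only compact arithmetic manifolds that can contain a totally geodesic complex hypersurface \cite{ST}.

\begin{thm}\label{main}
Fix $n\ge 2$ and a commensurability class of compact arithmetic complex hyperbolic $n$-manifolds of simplest type. There are a manifold $M_0$ in this class, a compact connected totally geodesic complex hypersurface $S_0\subset M_0$, and a set $\mathcal P$ of primes of positive density, with the following properties.

\textup{(i)} Let $N>1$ be a product of distinct primes in $\mathcal P$. There are a cyclic cover $M\to M_0$ of degree $N$ and a lift $S\subset M$ of $S_0$ such that $\mu$ is trivial in every finite quotient of $\pi_1(M\setminus S)$ whose order is not divisible by $N$.

\textup{(ii)} There are an infinite cyclic cover $M\to M_0$ and a lift $S\subset M$ of $S_0$ such that $\pi_1(M\setminus S)$ is finitely generated and $\mu$ is trivial in all of its finite quotients.
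\end{thm}

Here a \emph{lift} is a component of the preimage of $S_0$ that maps isomorphically onto $S_0$.

\begin{cor}\label{infinite}
For the pairs in Theorem \ref{main}(ii), the group $\pi_1(M\setminus S)$ is not residually finite. Its map to $\pi_1(M)$ induces an isomorphism of profinite completions, and each of its finite-dimensional linear representations factors through $\pi_1(M)$.
\end{cor}

So Toledo's question has a negative answer if the hypothesis of finite volume is replaced by positive injectivity radius and finite generation of the fundamental group.

\begin{cor}\label{compact}
Let $(M,S)$ be a compact pair from Theorem \ref{main}(i), and let $\ell$ be a prime factor of $N$.

\textup{(1)} Every cover of $M\setminus S$ of degree less than $\ell$ extends to an unbranched cover of $M$.

\textup{(2)} Every homomorphism $\pi_1(M\setminus S)\to GL_r(\Q)$ with $r\le\ell-2$ factors through $\pi_1(M)$.

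\textup{(3)} If $N$ is not prime, then $\mu$ lies in every term of the lower central series of $\pi_1(M\setminus S)$.
\end{cor}

The closest earlier results are the following. Toledo \cite{Tol} showed that analogous groups for the symmetric space of $SO(n,2)$ fail to be residually finite, by a method that rests on the congruence subgroup property. In the complex hyperbolic case the evidence has pointed the other way. Stover and Toledo \cite{ST} proved residual finiteness of the relevant central extensions of congruence lattices; see also Hill \cite{Hil}. They deduced that a compact congruence pair, after passage to a finite cover, has cyclic branched covers of any prescribed order. Their covers are branched along the \emph{whole} preimage of the hypersurface. In particular, the manifolds $M$ in Theorem \ref{main}(i) have covers branched along all $N$ lifts of $S_0$ whose degrees are bounded independently of $N$. Our theorem shows that branching along a single lift behaves differently.

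One motivation in \cite{Bel} was to find a hyperbolic group that is not residually finite. Such a group has since been constructed by other means \cite{OAI}, but that construction does not decide Toledo's question.

Our proofs adapt ideas from two other settings. For (i), the degeneration of an $\ell$-th root cover at a zero of a logarithmic form in characteristic $\ell$ is familiar for curves \cite{Ray,Tam}. For (ii), the periodicity argument is the one by which Leary \cite{Lea} shows that many generalized Bestvina--Brady groups are not residually finite. Finiteness properties of kernels of maps from complex hyperbolic lattices to $\Z$ were established by Llosa Isenrich and Py \cite{LP}.

We do not settle the finite volume question, because the proof of (i) gives no information about quotients of order divisible by $N$. It does single out explicit candidates for counterexamples.

\begin{quest}
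For the compact pairs in Theorem \ref{main}(i) with $N$ composite, does the meridian survive in any finite quotient?
\end{quest}

\section{Outline of the proof}

Both constructions use holomorphic one-forms on $M_0$ that pull back to zero on $S_0$. In Section \ref{forms} we find such forms whose primitives look, near a point of $S_0=\{s=0\}$, like $s$ and $sw$. They come from a map to an abelian variety that sends $S_0$ to a point.

For (i) we pull back a cyclic isogeny of degree $\ell$. In Section \ref{modl} we choose it so that, near a point of the reduction of $M_0$ modulo $\ell$, the cover has the equation
\[
y^\ell=1+sw .
\]
The lifts of $S_0$ are the divisors $\{s=0,\ y=\zeta^j\}$, where $\zeta$ is a primitive $\ell$-th root of unity. They are disjoint in characteristic zero, and they coincide modulo $\ell$. In Section \ref{curve} we construct a smooth scheme mapping to this model, whose special fiber contains a projective line meeting the chosen lift once. A branched Galois cover of order prime to $\ell$ would induce a tame cover of this line with exactly one branch point, which is impossible.

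For (ii) we drill all lifts of $S_0$ in an infinite cyclic cover and kill the $d$-th powers of their meridians. We prove that the resulting group is finitely generated. Its homomorphisms to a given finite group are then periodic under the deck group, so they cannot be nontrivial on just one meridian.

\section{One-forms that vanish on a hyperplane}\label{forms}

The commensurability class is given by a CM field $E$, with maximal real subfield $F\neq\Q$, and a Hermitian space $V$ over $E$ which has signature $(n,1)$ at one real place of $F$ and is definite at the others. The group $U$ of $E$-linear isometries of $V$ is dense in $U(n,1)$, and it permutes the congruence subgroups by conjugation.

Choose a positive vector of $V$, and let $H\subset\chn$ be the corresponding hyperplane. Identify $\chn$ with the unit ball so that $H=\{z_1=0\}$. The order two reflection in the chosen vector is an element $\sigma\in U$, and it acts by changing the sign of $z_1$.

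Let $\mathcal V$ be the vector space of holomorphic functions $\varphi$ on the ball such that $d\varphi$ is invariant under some congruence subgroup. This space is $U$-invariant. Some congruence subgroup has positive first Betti number \cite{Kaz,Shi}, so $\mathcal V$ contains a nonconstant function.

\begin{lem}\label{jets}
There are $\varphi_1,\varphi_2\in\mathcal V$ that vanish on $H$ and satisfy
\[
\varphi_1=z_1+O(|z|^3),\qquad \varphi_2=z_1z_2+O(|z|^3).
\]
\end{lem}

\begin{proof}
Let $P_i$ be the space of homogeneous polynomials of degree $i$, and let $j\colon\mathcal V\to P_1\oplus P_2$ take Taylor coefficients at $0$. The image of $j$ is closed and $U$ is dense. Hence the image contains the Taylor coefficients of $\varphi\circ g$ for all $\varphi\in\mathcal V$ and $g\in U(n,1)$. In particular it is $U(n)$-invariant. Since $P_1$ and $P_2$ are inequivalent irreducible representations of $U(n)$, the image is a sum of some of them.

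If the image omitted $P_1$, then by homogeneity every $d\varphi$ would vanish identically. If it omitted $P_2$, then every $d\varphi$ would be parallel, since the Christoffel symbols vanish at $0$. But $\chn$ has no nonzero parallel one-form. So $j$ is onto. Choose functions with the required Taylor coefficients, and replace each $\varphi$ by $(\varphi-\varphi\circ\sigma)/2$.
\end{proof}

Let $\Gamma$ be a torsion-free congruence subgroup that preserves $d\varphi_1$ and $d\varphi_2$ and is normalized by $\sigma$. Put $M_0=\Gamma\backslash\chn$. The image $S_0$ of $H$ is a component of the fixed set of $\sigma$ on $M_0$. It is therefore a compact connected embedded totally geodesic complex hypersurface.

Let $\Omega$ be the space of holomorphic one-forms on $M_0$ whose pullback to $S_0$ is zero. Along $S_0$, a form $\alpha\in\Omega$ is a section $u_\alpha$ of the conormal line bundle. A \emph{simple zero} of $u_\alpha$ is a point of $S_0$ where $u_\alpha=0$ and $du_\alpha\ne0$. For $\alpha_i=d\varphi_i$, Lemma \ref{jets} gives
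\[
\alpha_1\wedge\alpha_2=z_1\,dz_1\wedge dz_2+O(|z|^2),\qquad
u_{\alpha_2}=\big(z_2+O(|z|^2)\big)\,dz_1 .
\]
Hence
\begin{equation}\label{twoforms}
\alpha_1\wedge\alpha_2\neq0,\quad\text{and}\quad u_{\alpha_2}\text{ has a simple zero.}
\end{equation}

Base the Albanese map of $M_0$ at a point of $S_0$. Let $A$ be the quotient of the Albanese variety by the abelian subvariety generated by the image of $S_0$. The resulting map $f\colon M_0\to A$ sends $S_0$ to $0$, is surjective on fundamental groups, and identifies $H^0(A,\Omega^1_A)$ with $\Omega$.

The variety $M_0$ is defined over $\overline\Q$. Its automorphism group is finite, so $\sigma$ is defined over $\overline\Q$, and then so are $S_0$, $A$ and $f$.

For $n\ge2$ the Albanese variety of a compact congruence ball quotient of simplest type is isogenous to a product of abelian varieties with complex multiplication; see \cite[Corollary 4.20]{Liu}, and \cite{MR} for surfaces. The same therefore holds for $A$. It follows that $A$ has ordinary reduction above every sufficiently large prime $\ell$ that splits completely in the CM fields of its factors. Indeed, at such a prime its $\ell$-divisible group is isogenous to a product of groups of height one. These primes have positive density by Chebotarev's theorem.

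\section{Cyclic covers and reduction modulo $\ell$}\label{modl}

Spread the above data out over a ring $\mathcal O$ of integers in a number field, with finitely many primes inverted. We obtain a smooth projective scheme $\mathcal M$, a smooth relative divisor $\mathcal S$, an abelian scheme $\mathcal A$, and a map $f\colon\mathcal M\to\mathcal A$ taking $\mathcal S$ to the zero section. We may assume that the module of invariant one-forms on $\mathcal A$ is free of rank $g=\dim A$. Let $W\cong\A^g_{\mathcal O}$ be the corresponding affine space.

\begin{lem}\label{open}
There is an integer $\delta$ such that, for every algebraically closed field $k$ over $\mathcal O$ of sufficiently large characteristic, there is a nonzero polynomial $\Delta$ on $W_k$ of degree at most $\delta$ with the following property. If $\Delta(\omega)\ne0$, then $u_{f^*\omega}$ has a simple zero on $\mathcal S_k$.
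\end{lem}

\begin{proof}
Consider the locally closed subscheme of $W\times\mathcal S$ consisting of the pairs $(\omega,x)$ for which $x$ is a simple zero of $u_{f^*\omega}$. It is smooth over $W$ by the Jacobian criterion, so its image in $W$ is open. By \eqref{twoforms} the image meets the generic fiber. Thus some nonzero polynomial $\Delta$ over $\mathcal O$ vanishes on its complement, and $\Delta$ remains nonzero in all but finitely many characteristics.
\end{proof}

Let $\mathcal P$ consist of the completely split primes from Section \ref{forms} that exceed $\delta$, are not inverted in $\mathcal O$, and are large enough for Lemma \ref{open}.

Fix $\ell\in\mathcal P$ and an embedding $\overline\Q\subset\overline\Q_\ell$. In what follows $K$ is a sufficiently large finite extension of the maximal unramified extension of $\Q_\ell$. Its ring of integers $R$ is a henselian discrete valuation ring with residue field $k=\overline\F_\ell$. We assume that $R$ contains $\mathcal O$ and a primitive $\ell$-th root of unity $\zeta$.

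\begin{prop}\label{cover}
There are a connected cyclic cover $M_\ell\to M_0$ of degree $\ell$, a lift $S_\ell$ of $S_0$, an open set $\mathcal U\subset\mathcal M_R$, and an \'etale map
\[
(s,w,z_3,\dots,z_n)\colon\mathcal U\to\A^n_R
\]
sending some $x\in\mathcal U(k)$ to the origin, such that over $\mathcal U_K$ we have
\[
M_\ell=\{y^\ell=1+sw\},\qquad S_\ell=\{s=0,\ y=1\}.
\]
\end{prop}

\begin{proof}
An $\ell$-torsion line bundle $L$ on $\mathcal A_k$ defines a torsor under the group scheme of $\ell$-th roots of unity. Locally this torsor has an equation $y^\ell=h$, with $h$ a unit, and the forms $dh/h$ glue to a global form $\omega_L$. The map $L\mapsto\omega_L$ identifies $\operatorname{Pic}(\mathcal A_k)[\ell]$ with the group of global one-forms fixed by the Cartier operator \cite[III.4.14]{Mil}.

As $\mathcal A_k$ is ordinary, this group has order $\ell^g$. The Cartier operator is semilinear, so fixed forms that are independent over $\F_\ell$ are independent over $k$. Hence, in suitable linear coordinates on $W_k$, the forms $\omega_L$ are exactly the points of $\F_\ell^g$. A nonzero polynomial of degree less than $\ell$ cannot vanish at all of these points. By Lemma \ref{open} we can therefore choose $L$ so that $u_{f^*\omega_L}$ has a simple zero $x$. In particular, $L$ is nontrivial.

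The $\ell$-torsion of the dual abelian scheme is finite and flat. After enlarging $K$, the bundle $L$ therefore lifts to a line bundle of order $\ell$ on $\mathcal A_R$. Form the associated torsor, normalized to be trivial along the zero section. Its geometric generic fiber is a cyclic isogeny onto $A$ of degree $\ell$, and this isogeny is defined over $\overline\Q$. Let $M_\ell$ be its pullback to $M_0$. It is connected because $f$ is surjective on fundamental groups.

Near the zero section the torsor has an equation $y^\ell=h$, with $h=1$ on that section. Let $S_\ell$ be the lift of $S_0$ on which $y=1$. If $s$ is a local equation of $\mathcal S_R$ at $x$, then $h\circ f=1+sw$ for some function $w$ regular near $x$. Along $\mathcal S_k$ we have
\[
f^*\omega_L=\frac{d(sw)}{1+sw}=w\,ds .
\]
Since $x$ is a simple zero, $w(x)=0$ and the differentials $ds,dw$ are independent at $x$. Complete $s,w$ to \'etale coordinates centered at $x$, and shrink their domain to obtain $\mathcal U$.
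\end{proof}

\section{A projective line in the special fiber}\label{curve}

We use three standard facts from \cite[Expos\'es X and XIII]{SGA}. In each of them $Q$ is a finite group of order prime to $\ell$, and torsors need not be connected.

\smallskip
(a) Let $Z$ be smooth over $R$. A $Q$-torsor over $Z_K$ extends to a $Q$-torsor over $Z$ after a finite extension of $K$. Indeed, its ramification at the generic points of $Z_k$ is tame. By Abhyankar's lemma it disappears on adjoining a $|Q|$-th root of a uniformizer. The torsor then extends by Zariski--Nagata purity.

(b) Let $\mathcal D=\{a=0\}\subset Z$ be a divisor smooth over $R$, and let $c\in\mathcal D(k)$. Over the strict henselization of $Z$ at $c$, a $Q$-torsor on $Z\setminus\mathcal D$ is a disjoint union of copies of the cover obtained by adjoining $a^{1/e}$. Here $e$ is its ramification index along the component of $\mathcal D$ through $c$. This is the local form of Abhyankar's lemma.

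(c) Every $Q$-torsor over $\A^1_k$ is trivial. This follows from the tame Riemann--Hurwitz formula.

\begin{prop}\label{tame}
The meridian of $S_\ell$ is trivial in every finite quotient of $\pi_1(M_\ell\setminus S_\ell)$ of order prime to $\ell$.
\end{prop}

\begin{proof}
Let $Q$ be such a quotient, and let $e$ be the order of the meridian in $Q$. By the Riemann existence theorem and invariance of the \'etale fundamental group under extension of algebraically closed fields of characteristic zero, the corresponding $Q$-torsor $Y\to M_\ell\setminus S_\ell$ is defined over $\overline\Q$. We may thus regard it as defined over $K$. Its ramification index along $S_\ell$ is $e$.

\smallskip
\textbf{Step 1.} We construct a smooth surface $T$ over $R$. Glue the planes $\Spec R[a,b]$ and $\Spec R[a',b']$ along the open sets $a\ne0$ and $b'\neq0$ by
\[
b'=a^{-1},\qquad a'=a(1-\zeta+ab).
\]
The inverse transformation is $a=(b')^{-1}$, $b=b'(\zeta-1+a'b')$. Thus $T$ is an affine line bundle over $\mathbb P^1_R$. (It consists of two charts of the classical simultaneous resolution of an $A_{\ell-1}$ singularity.)

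Write $y^\ell-1=(y-1)(y-\zeta)P(y)$. Define functions $y,s,w$ in the two charts by
\[
\begin{array}{lll}
y=1+ab, & s=a(y-\zeta)P(y), & w=b,\\[2pt]
y=\zeta+a'b',\quad & s=a'P(y), & w=b'(y-1).
\end{array}
\]
These formulas agree on the overlap, and they satisfy $sw=y^\ell-1$.

Let $\mathcal D\subset T$ be the fiber $\{a=0\}$ of the bundle. We claim that
\begin{equation}\label{preimage}
\{s=0,\ y=1\}\cap T_K=\mathcal D_K .
\end{equation}
In the first chart, $y=1$ implies $s=\ell a$, because $(1-\zeta)P(1)=\ell$. This gives the claim there. In the second chart, $y=1$ implies $a'b'=1-\zeta\neq0$, and so $s=a'P(1)\ne0$. This proves \eqref{preimage}. Note also that $s$ is a unit multiple of $a$ near $\mathcal D_K$.

\smallskip
\textbf{Step 2.} Since $\zeta=1$ in $k$, the gluing formula on $T_k$ reads $a'=a^2b$. The lines $\{b=0\}$ and $\{a'=0\}$ therefore glue to a curve
\[
C\cong\mathbb P^1_k\subset T_k .
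\]
Both $s$ and $w$ vanish on $C$. The curve meets $\mathcal D$ at one point $c$, and $a$ is a uniformizer of $C$ at $c$.

Map $T$ to $\A^n_R$ by $(s,w,0,\dots,0)$, and set
\[
Z=T\times_{\A^n_R}\mathcal U,
\]
with $\mathcal U$ as in Proposition \ref{cover}. Then $Z$ is \'etale over $T$, and hence smooth over $R$. As $C$ maps to the origin, $Z_k$ contains the copy $C\times\{x\}$ of $C$. We keep the names $C$ and $c$, and we write $\mathcal D$ also for its preimage in $Z$.

\smallskip
\textbf{Step 3.} The projection to $\mathcal U$ and the function $y$ define a map $Z_K\to M_\ell$. By Step 1, the divisor $S_\ell$ pulls back to $\mathcal D_K$ with multiplicity one. So $Y$ pulls back to a $Q$-torsor over $Z_K\setminus\mathcal D_K$ with ramification index $e$ along every component of $\mathcal D_K$.

By (a), after enlarging $K$, this torsor extends over $Z\setminus\mathcal D$. By (b), its restriction to $C\setminus\{c\}$ has ramification index $e$ at $c$, since $a$ is a uniformizer there. But $C\setminus\{c\}\cong\A^1_k$, so the restriction is trivial by (c). Hence $e=1$.
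\end{proof}

\section{An infinite cyclic cover}\label{cyclic}

This section uses two published theorems.

\smallskip
(ST) Let $S_0$ be a smooth totally geodesic divisor in a compact congruence ball quotient $M_0$ of simplest type. For every $d\ge1$ there is a finite surjective map $M'\to M_0$ from a connected smooth projective variety that is unramified outside $S_0$ and has ramification index $d$ along every component above $S_0$ \cite[Theorem 1.2 and Proposition 5.1]{ST}.

(D) Let $X$ be a compact K\"ahler manifold and let $\chi\colon\pi_1(X)\to\Z$ be a nonzero homomorphism whose kernel is not finitely generated. Then there is a surjective holomorphic map $p\colon X\to\Sigma$ with connected fibers onto a curve, such that $\chi\in p^*H^1(\Sigma,\R)$, and either $\Sigma$ has genus at least two, or $\Sigma$ has genus one and $p$ has a multiple fiber. This is Delzant's description of the Bieri--Neumann--Strebel invariant \cite{Del} combined with \cite{BNS}; see also \cite{NR}.
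\smallskip

Let $B\subset M_0$ be the common zero set of the forms in $\Omega$. The evaluation map $\Omega\to T^*_xM_0$ has rank at least one for $x\notin B$. By \eqref{twoforms} it has rank at least two on a dense Zariski open set. Therefore
\[
\{(\alpha,x)\in\Omega\times(M_0\setminus B):\alpha(x)=0\}
\]
has dimension at most $\dim\Omega+n-2$. So for $\alpha$ in a dense Zariski open subset of $\Omega$, every divisor on which $\alpha$ vanishes identically lies in $B$.

The map $\alpha\mapsto[\re\alpha]$ identifies $\Omega$ with the kernel of $H^1(M_0,\R)\to H^1(S_0,\R)$, and rational classes are dense in this kernel. We can thus fix a form $\alpha$ as above for which $[\re\alpha]$ is a primitive integral class
\[
\chi\colon\pi_1(M_0)\to\Z .
\]
We also write $\chi$ for its pullback to any group mapping to $\pi_1(M_0)$. Let $G_d$ be the quotient of $\pi_1(M_0\setminus S_0)$ by the normal closure of the $d$-th power of a meridian, and let $N_d$ be the kernel of $\chi$ on $G_d$.

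\begin{lem}\label{fg}
The group $N_d$ is finitely generated for every $d\geq1$.
\end{lem}

\begin{proof}
Take $q\colon M'\to M_0$ from (ST). The meridians of $q^{-1}(S_0)$ map to $d$-th powers of meridians of $S_0$. So there is a homomorphism $\pi_1(M')\to G_d$ whose image has finite index, and it suffices to show that $\chi$ has finitely generated kernel on $\pi_1(M')$.

Suppose that it does not, and take $p\colon M'\to\Sigma$ from (D). A holomorphic one-form is determined by the cohomology class of its real part, so $q^*\alpha=p^*\beta$ for a nonzero holomorphic form $\beta$ on $\Sigma$. The form $p^*\beta$ vanishes at every point of some fiber $\Phi$, namely a multiple fiber or the fiber over a zero of $\beta$. Since $q$ is finite and unramified outside $S_0$, our choice of $\alpha$ gives $q(\Phi)\subset S_0\cup B$. Consequently, for every $\alpha'\in\Omega$, the form $q^*\alpha'$ pulls back to zero on the smooth part of each component of $\Phi$.

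The class of $p^*(i\beta\wedge\bar\beta)$ is a positive multiple of the class of the divisor $\Phi$. Hence, for a K\"ahler form $\kappa$ on $M'$,
\[
\int_{M'}q^*\big(i\alpha\wedge\bar\alpha\wedge i\alpha'\wedge\bar\alpha'\big)\wedge\kappa^{n-2}=0 .
\]
The integrand is a positive multiple of $|q^*(\alpha\wedge\alpha')|^2\kappa^n$. Thus $\alpha\wedge\alpha'=0$ for all $\alpha'\in\Omega$. Since $\alpha\ne0$, this forces $\alpha_1\wedge\alpha_2=0$, contrary to \eqref{twoforms}.
\end{proof}

Let $M\to M_0$ be the infinite cyclic cover defined by $\chi$, and let $t$ generate its deck group. As $\chi$ vanishes on $\pi_1(S_0)$, the preimage of $S_0$ is a disjoint union of lifts $t^jS$, $j\in\Z$. By Lemma \ref{fg}, the group $\pi_1(M)=N_1$ is finitely generated.

\begin{lem}\label{fg2}
The group $\pi_1(M\setminus S)$ is finitely generated.
\end{lem}

\begin{proof}
A primitive $\phi\colon M\to\R$ of $\re\alpha$ is proper, and we choose $t$ so that $\phi\circ t=\phi+1$. Take a finite connected graph in $M_0\setminus S_0$ whose fundamental group surjects onto $\pi_1(M_0\setminus S_0)$. Its preimage $X\subset M$ is connected, and $\pi_1(X)$ surjects onto $\pi_1(M\setminus S)$.

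Choose a finite connected subgraph $X_0\subset X$ that contains a representative of each $t$-orbit of edges and whose fundamental group surjects onto $\pi_1(M)$. Let $m$ be an integer exceeding the oscillation of $\phi$ on $X_0$ by at least one. Choose, $t$-equivariantly, an edge path $\gamma_v$ from each vertex $v$ to $t^{-m}v$.

For a representative edge $e$ from $v$ to $v'$, the path $\gamma_v^{-1}e\gamma_{v'}$ is homotopic in $M$, relative to its endpoints, to an edge path $\psi(e)$ in $t^{-m}X_0$. Extend these choices equivariantly. We obtain a homotopy in $M$ from the inclusion of $X$ to a map $\psi\colon X\to X$ with $\phi\circ\psi\le\phi-1$. By equivariance, the oscillation of $\phi$ on the track of each edge is bounded by a constant $b$.

Consider a based edge loop on which $\phi$ has a large maximum $h$. Call an edge high if $\phi$ exceeds $h-b-1$ somewhere on it. Replace each maximal subpath $\lambda$ of high edges, running from $v$ to $v'$, by $\gamma_v\psi(\lambda)\gamma_{v'}^{-1}$. The new loop lies in $\{\phi\le h-1\}$. The replacement is a homotopy within $\{\phi>h-2b-1\}$, and this set misses the compact set $S$ when $h$ is large.

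Repeat this operation, and then perform the analogous one for $-\phi$. We find a constant $h_0$ such that every element of $\pi_1(M\setminus S)$ is represented by an edge loop in $\{|\phi|\le h_0\}$. This set contains only finitely many edges.
\end{proof}

\section{Proof of Theorem \ref{main}}

(i) Let $M$ be the fiber product over $M_0$ of the covers $M_\ell$, for the primes $\ell$ dividing $N$. Their degrees are coprime, so $M$ is a connected cyclic cover of degree $N$. Let $S$ be the lift of $S_0$ that lies over every $S_\ell$.

Suppose that $Q$ is a finite quotient of $\pi_1(M\setminus S)$ whose order is not divisible by $N$. Choose a prime $\ell$ that divides $N$ but not $|Q|$. Let $S'\supset S$ be the full preimage of $S_\ell$ in $M$. Then $G'=\pi_1(M\setminus S')$ is a normal subgroup of index $N/\ell$ in $G=\pi_1(M_\ell\setminus S_\ell)$.

Let $J$ be the intersection of the $G$-conjugates of the kernel of $G'\to Q$. The group $G'/J$ embeds in a power of $Q$, so $G/J$ has order prime to $\ell$. By Proposition \ref{tame}, $J$ contains all meridians of $S_\ell$. Since $M\to M_\ell$ is unbranched, a meridian of $S$ is one of these. It is therefore trivial in $Q$.

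\smallskip
(ii) Take $(M,S)$ from Section \ref{cyclic}. Its complement has finitely generated fundamental group by Lemma \ref{fg2}. Let $\rho\colon\pi_1(M\setminus S)\to Q$ be a homomorphism to a finite group, and put $d=|Q|$.

Choose $\tau\in G_d$ with $\chi(\tau)=1$. The group $N_d$ is the fundamental group of $M\setminus\bigcup_jt^jS$ modulo the $d$-th powers of all meridians. If $\mu$ is a meridian of $S$, then $\tau^j\mu\tau^{-j}$ is a meridian of $t^jS$. So $\rho$ induces a homomorphism $\rho'\colon N_d\to Q$ with
\[
\rho'(\mu)=\rho(\mu),\qquad \rho'(\tau^j\mu\tau^{-j})=1\quad\text{for }j\neq0 .
\]
By Lemma \ref{fg} the set $\operatorname{Hom}(N_d,Q)$ is finite. Conjugation by $\tau$ permutes this set, so some $\tau^j$ with $j>0$ fixes $\rho'$. Then $\rho(\mu)=\rho'(\tau^j\mu\tau^{-j})=1$. \qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{infinite}]
The meridian is nontrivial, and it normally generates the kernel of the map to $\pi_1(M)$. This gives the first two assertions. The image of a linear representation is finitely generated, and hence residually finite by Mal'cev's theorem. So the representation kills $\mu$.
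\end{proof}

\begin{proof}[Proof of Corollary \ref{compact}]
(1) A permutation group on fewer than $\ell$ letters has order prime to $\ell$, so the monodromy of the cover kills $\mu$.

(2) The image lies in $GL_r(\Z[1/m])$ for some $m$. By Dirichlet's theorem there is a prime $q$ that does not divide $m$ and is a primitive root modulo $\ell$. Since $r\le\ell-2$, none of the numbers $q^i-1$ with $1\le i\le r$ is divisible by $\ell$. Hence every $GL_r(\Z/q^j)$ has order prime to $\ell$. The image of $\mu$ is trivial modulo every $q^j$, and so it is trivial.

(3) A finitely generated nilpotent group is residually a finite group of prime power order, and no prime power is divisible by $N$.
\end{proof}

\end{document}
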